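\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cAE}{\mathcal{AE}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uK}{\underline{K}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
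\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Direct limits of extensions of circle algebras]{A classification of all direct limits of extensions of circle algebras by Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classification, extensions, total $K$-theory, Kirchberg algebras}
\subjclass[2020]{Primary: 46L35}

\begin{abstract}
We classify all $\cAE$-algebras, with no hypothesis on $K_1$, on the index maps, on the real rank, or on the existence of a unit. The main step is a classification of the homomorphisms between their stabilizations by (1) the induced map of ideal lattices; (2) the induced maps on the Murray--von Neumann semigroups and the total $K$-theory of all quotients; and (3) the induced homomorphism of the stably finite quotients. For algebras of real rank zero, the objects in (1) and (2), with a scale, form a complete invariant. In general one Cuntz semigroup has to be added.
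\end{abstract}
\maketitle

\section*{INTRODUCTION}

Elliott's classification of A$\T$-algebras of real rank zero \cite{El} allows both a nonzero $K_1$-group and an infinite ideal lattice. It was later carried over to algebras containing infinite projections. Lin and Su \cite{LS} treated real rank zero limits of generalized Toeplitz algebras, using an invariant $V_*$ built from projections and hyponormal partial isometries. Lin \cite{Li} replaced the compact operators by stabilized Cuntz algebras. Ruiz \cite{Ru} then allowed the ideal of a building block to be any stable Kirchberg algebra in the bootstrap class with finitely generated $K$-theory, and called the resulting limits $\cAE$-algebras. Every $\cAE$-algebra is an extension
\[
0\to I(E)\to E\to Q(E)\to 0,
\]
where $I(E)$ is a limit of finite direct sums of Kirchberg algebras and $Q(E)$ is an A$\T$-algebra. The main theorem of \cite{Ru} uses $V_*$ and total $K$-theory. It concerns only those $\cAE$-algebras which are unital, have real rank zero, and are built from $\cE_0$-algebras. The last condition says that in each building block either $K_1$ of the ideal vanishes, or it is torsion free and the index map is not injective.

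Later work reaches other parts of this class. Full extensions of classifiable algebras are treated in \cite{ERR,GR}. An, Li and Liu \cite{ALL} classify real rank zero extensions with a simple quotient and trivial boundary maps, and \cite{AF} deals with real rank zero A$\T$ quotients when the ideal is AF. Kirchberg's classification by ideal-related $KK$-theory (see \cite{Ga}) applies to an $\cAE$-algebra only if $Q(E)=0$. Ng and Wang \cite{NW} use ideal-related $KK$-theory to describe unitary equivalence of extensions whose ideal and quotient are fixed. None of these results classifies the $\cAE$-algebras, even those of real rank zero.

Here we remove all three restrictions in \cite{Ru}. Our invariant $\Inv(E)$ records the ideal lattice of $E$ and, for each quotient of $E$, the Murray--von Neumann semigroup and the exact sequence in total $K$-theory. The central result is Theorem \ref{lifting}. It says that, after stabilization and up to approximate unitary equivalence, a homomorphism $E\to E'$ between arbitrary $\cAE$-algebras is the same thing as a homomorphism $Q(E)\to Q(E')$ together with a compatible morphism $\Inv(E)\to\Inv(E')$. With Elliott's theorem it shows that $\Inv$, with a scale, classifies all $\cAE$-algebras of real rank zero (Theorem \ref{rrzero}). For arbitrary real rank we handle the quotient by a short application of Robert's theorem \cite{Rob}. This adds a Cuntz semigroup to the invariant and classifies all $\cAE$-algebras (Theorem \ref{main}).

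Our invariant is finer than that of \cite{Ru}, and some refinement is unavoidable. The definition in the arXiv version of \cite{Ru} does not tie total $K$-theory to the ideal lattice. With that definition the invariant is not complete even for the algebras considered there (Example \ref{example}).

Several ideas are borrowed. That coefficients must be tied to ideals was discovered in the stably finite case by Gong \cite{Go} and Dadarlat and Gong \cite{DG}; see also \cite{ALL}. The groups $R_n$ of Section 3 are modelled on the ideal-related $K$-theory with coefficients of Eilers, Restorff and Ruiz \cite{ERR2}. The description of a building block by a shift and a corner comes from \cite{Li,Ru}. The truncation of an infinite repeat in Lemma \ref{stable} follows Gabe's proof of the Kirchberg--Phillips theorem \cite{Ga}.

Section 1 collects definitions and quoted results, and Section 2 contains the perturbation lemmas. The invariant is defined in Section 3. Uniqueness and existence are proved in Sections 4 and 5. The classification theorems and the examples are in Section 6.

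\section{DEFINITIONS AND BASIC PROPERTIES}

\subsection{CONVENTIONS AND QUOTED RESULTS}\label{prelim}\

(1) Apart from multiplier, corona and sequence algebras, C*-algebras are separable. Direct limits are sequential, and the connecting maps need not be unital or injective. We write $\gen X$ for the ideal generated by $X$, $\Lat(A)$ for the ideal lattice of $A$, and $V(A)$ for the Murray--von Neumann semigroup. The circle $\T$ carries the arc length metric, and $z$ is the standard generator of $C(\T)$. A Kirchberg algebra is a nuclear purely infinite simple C*-algebra. Its nonzero projections are determined up to equivalence by their $K_0$-classes.

(2) Let $B$ be stable. For homomorphisms into $B$, the symbol $\approx$ denotes approximate unitary equivalence by unitaries in $\widetilde B$, and $\oplus$ denotes the direct sum. Every partial isometry in $B$ extends to a unitary in $\widetilde B$. Hence, for unital $A,A_1,A_2$, the $\approx$-classes of maps $A\otimes\K\to B$ correspond bijectively to those of maps $A\to B$. Likewise the classes of maps $A_1\oplus A_2\to B$ correspond to pairs of classes of maps $A_i\to B$.

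(3) Let $C$ be in the bootstrap class, with $K_*(C)$ finitely generated. Then $KK(C,M)=\Hom_\Lambda(\uK(C),\uK(M))$, where $\uK$ is total $K$-theory. This group commutes with direct limits in $M$. If homomorphisms $\varphi_k\colon C\to M$ converge pointwise to $\varphi$, then $[\varphi_k]=[\varphi]$ for large $k$. See \cite{DL,RS}.

(4) Let $C$ be nuclear and let $J$ be a stable Kirchberg algebra. Every element of $KK(C,J)$ is the class of an injective homomorphism, which is unique up to $\approx$. This is due to Kirchberg and Phillips; see \cite[Theorems A and B]{Ga}.

(5) Let $C,J$ be as in (4). Suppose that $\varphi_1,\varphi_2\colon C\to M(J)$ agree modulo $J$ and that the class $[\varphi_1,\varphi_2]\in KK(C,J)$ of this Cuntz pair is zero. Then there are a homomorphism $\sigma\colon C\to M(J)$ and unitaries $u_k\in1+M_2(J)$ with $\Ad(u_k)\circ(\varphi_1\oplus\sigma)\to\varphi_2\oplus\sigma$ pointwise in norm \cite{DE}.

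(6) Let $C,J$ be as in (4). Suppose that $\sigma_0\colon C\to M(J)$ induces an injective map from the forced unitization of $C$ to $M(J)/J$. Then for every $\sigma\colon C\to M(J)$, the maps $\sigma_0\oplus\sigma$ and $\sigma_0$ are approximately unitarily equivalent in norm, by multiplier unitaries. This is Kirchberg's absorption theorem; see \cite[Section 8.3]{Ro}.

(7) Every unital completely positive map from a unital Kirchberg algebra to itself is a pointwise limit of maps $x\mapsto s^*xs$ with $s$ an isometry \cite[Proposition 1.7]{KP}.

(8) A Kirchberg algebra in the bootstrap class with finitely generated $K$-theory is weakly semiprojective \cite{Sp}. That is, its homomorphisms into $\prod B_m/\bigoplus B_m$ lift to $\prod B_m$.

\subsection{MODELS AND BLOCKS}

\begin{definition}[\cite{Ru}]
Let $E_1$ be a unital essential extension of $C(\T)$ by a stable Kirchberg algebra in the bootstrap class with finitely generated $K$-theory. A nonzero corner $pM_n(E_1)p$ is called an \textbf{$\cE$-algebra}. A direct limit of finite direct sums of $\cE$-algebras is called an \textbf{$\cAE$-algebra}.
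\end{definition}

From now on $P$ denotes a unital Kirchberg algebra in the bootstrap class with finitely generated $K$-theory. Let $\cT$ be the Toeplitz algebra and set
\[
\cT(P)=\cT\otimes 1+\K\otimes P\subset\cT\otimes P .
\]
We write $T\in\cT(P)$ for the shift and identify $P$ with $e_{11}\otimes P$, so that $1_P=1-TT^*$. The algebras $P$ and $\cT(P)$ will be called \textbf{models}. Their stabilizations will be called \textbf{blocks}.

\begin{lemma}\label{models}
(1) Every $\cE$-algebra is stably isomorphic to a model.

(2) Homomorphisms $\varphi\colon\cT(P)\to M$ correspond bijectively to pairs $(s,\rho)$, where $s$ is a partial isometry with $ss^*\le s^*s$ and $\rho\colon P\to M$ is a homomorphism with $\rho(1_P)=s^*s-ss^*$. Here $s=\varphi(T)$ and $\rho=\varphi|_P$.

(3) Every homomorphism from a model into a direct limit is a pointwise limit of homomorphisms which factor through finite stages.
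\end{lemma}

\begin{proof}
(1) Let $I$ be the ideal of $E_1$ and let $\partial$ be the index map. If $p\in M_n(I)$, the corner is of the form $P$. Otherwise $p$ is full, and it suffices to treat $E_1$. Choose a nonzero projection $e\in I$ of class $-\partial[z]$ and let $P=eIe$. Then $E_1$ and $\cT(P)$ are unital essential extensions of $C(\T)$ by $I\cong\K\otimes P$ with the same index map. They are isomorphic by Kirchberg's absorption theorem; see \cite[Corollary 1.11 and Lemma 3.10]{Ru}.

(2) Given $(s,\rho)$, define $\varphi$ on $\cT\otimes1$ by Coburn's theorem, and put $\varphi(e_{ij}\otimes x)=s^{i-1}\rho(x)(s^*)^{j-1}$. The two definitions agree on $\K\otimes1$ and respect multiplication by $T$ and $T^*$.

(3) A limit $\varinjlim B_m$ embeds canonically in $\prod B_m/\bigoplus B_m$, so it suffices to show that models are weakly semiprojective. For $P$ this is \ref{prelim}(8). For $\cT(P)$, lift $\varphi(1)$ to projections $p_m$, and lift $\varphi(T)$ to isometries $s_m\in p_mB_mp_m$. Then lift $\varphi|_P$ into the corners given by $p_m-s_ms_m^*$. These lifts are unital for large $m$, and (2) applies.
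\end{proof}

\begin{notation}
If $E$ is a quotient of an $\cAE$-algebra, let $I(E)$ be the ideal generated by its properly infinite projections, and let $Q(E)=E/I(E)$. The inclusion, the quotient map and the index map are always written $\iota$, $\pi$ and $\partial$. We have $I(P)=P$, $I(\cT(P))=\K\otimes P$ and $Q(\cT(P))=C(\T)$. Quotients of A$\T$-algebras have stable rank one, so $I$ and $Q$ commute with the direct limits and quotients used below. Every homomorphism $\varphi$ induces homomorphisms $I(\varphi)$ and $Q(\varphi)$.

For $A=\cT(P)$ and $U\subset\T$ open, let $A_U=\pi^{-1}(C_0(U))$. These are exactly the nonzero ideals of $A$, and $A_\emptyset=I(A)$. If a homomorphism on $A$ has kernel $A_U$, we call $\T\setminus U$ its \textbf{spectrum}.
\end{notation}

\begin{lemma}\label{blocks}
Let $B$ be a block, let $J=I(B)$, and let $p\in B$ be a nonzero projection.

(1) Every nonzero ideal of $B$ contains $J$. The group $\pi_*K_1(B)$ is free, and the sequence $0\to K_1(J)\to K_1(B)\to\pi_*K_1(B)\to0$ is split exact.

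(2) If $e\in J$ is a projection with $[e]=0$ in $K_0(J)$, then $p\oplus e\sim p$.

(3) Every unitary $u$ of $\pi(pBp)$ lifts to a non-unitary isometry of $pBp$. If $\partial[u]=0$, it also lifts to a unitary.

(4) $V(\cT(P))$ is generated by $[1]$ and $V(\K\otimes P)$. In particular it is finitely generated.
\end{lemma}

\begin{proof}
(1) The ideal $J$ is simple and essential, the exponential map vanishes, and $K_1(Q(B))$ is $\Z$ or $0$.

(2) There is a nonzero projection $f\le p$ in $J$, and $f\oplus e\sim f$.

(3) Since $pJp$ has an approximate unit of projections, $u$ lifts to a partial isometry $v\in pBp$. After cutting $v$ down, the projections $p-v^*v$ and $p-vv^*$ of $J$ are nonzero. The first is then equivalent to a proper subprojection of the second. If $\partial[u]=0$, it is also equivalent to the second itself. Add the corresponding partial isometry to $v$.

(4) This is \cite[Lemma 3.3]{Ru}.
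\end{proof}

For ideals we write $L\ll L'$ if $L\subset\gen{(a-\epsilon)_+}$ for some positive $a\in L'$ and some $\epsilon>0$. This relation is preserved when ideals are pushed forward along a homomorphism. If $\overline U\subset U'$, then $A_U\ll A_{U'}$.

By Lemma \ref{models}, a stable $\cAE$-algebra can be written $B=\varinjlim B_m$, where each $B_m$ is a finite direct sum of blocks. We write $\mu$ for the maps $B_m\to B$. For an ideal $M$ of $B_m$, the symbol $\mu(M)$ stands for the ideal generated by its image. To \emph{increase $m$} means to push all data forward to a later stage.

\begin{lemma}\label{ideals}
(1) If $L\ll L'$ in $B$, then for large $m$ there are ideals $M\ll M'$ of $B_m$ with $L\subset\mu(M)$ and $\mu(M')\subset L'$.

(2) If $M\ll M'$ and $\mu(M')\subset\mu(M'')$, then $M\subset M''$ after increasing $m$.

(3) $B/\mu(M)$ is the direct limit of the algebras $B_m/M$ as $m$ increases.
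\end{lemma}

\begin{proof}
(1) Take $a$ and $\epsilon$ as in the definition. Choose a positive $b\in B_m$ with $\mu(b)\in L'$ and $\|\mu(b)-a\|<\epsilon/2$. Let $M=\gen{(b-\epsilon/2)_+}$ and $M'=\gen b$.

Statement (3) is the exactness of direct limits. For (2), let $M\subset\gen{(b-\epsilon)_+}$ with $b\in M'$. By (3), the norm of $b$ in $B_m/M''$ is eventually less than $\epsilon$.
\end{proof}

\section{PERTURBATION LEMMAS}

In this section $B$ is a block, $J=I(B)$ and $D=Q(B)$. Thus $D$ is $C(\T,\K)$ or $0$. For a unital nuclear algebra $C$, let $\theta_C\colon C\to J$ denote an injective homomorphism with $KK$-class zero. It is unique up to $\approx$ by \ref{prelim}(4). One choice is
\[
C\hookrightarrow\cO_2\otimes1\subset\cO_2\otimes\cO_2\hookrightarrow J,
\]
with the first map unital. For this choice the range commutes with Cuntz isometries $t_1,t_2$ of the corner $qJq$, where $q=\theta_C(1)=t_1t_1^*+t_2t_2^*$.

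\begin{lemma}\label{absorb}
If $\varphi\colon C\to B$ is injective, then $\varphi\oplus\theta_C\approx\varphi$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_C$ and $p=\varphi(1)$. Fix a finite subset of $C$; approximations refer to this set. By nuclearity, $\theta$ is approximated by $\sigma\circ\rho$, where $\rho\colon C\to M_k$ and $\sigma\colon M_k\to qJq$ are unital and completely positive.

Represent $J$ faithfully and nondegenerately, with infinite multiplicity. Then $B$ is faithfully represented and contains no nonzero compact operator. By Glimm's lemma \cite[Section 1.7]{BO}, $\rho$ is approximated by $W^*\varphi(\cdot)W$ for an isometry $W$ defined on $\C^k$. After a small perturbation of $W$, we have $eW=W$ for a projection $e\ge q$ in $J$. Let $\omega$ be a state of $eJe$, and apply \ref{prelim}(7) to the map
\[
eJe\to eJe,\qquad x\mapsto\sigma(W^*xW)+\omega(x)(e-q),
\]
and to the elements $e\varphi(c)e$. We obtain an isometry $s\in eJe$ such that $qs^*\varphi(\cdot)sq$ approximates $\theta$.

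Consequently there is $v\in\ell^\infty(B)/c_0(B)$ with $v^*v=q$ and $v^*\varphi(\cdot)v=\theta$. Since $\theta$ is multiplicative, $\varphi(c)v=v\theta(c)$ for all $c$. The row
\[
w=(\,p-vv^*+vt_1v^*,\ \ vt_2\,)
\]
satisfies $w^*w=p\oplus q$, $ww^*=p$ and $w(\varphi\oplus\theta)w^*=\varphi$. Lift $w$ to a sequence of partial isometries and use \ref{prelim}(2).
\end{proof}

\begin{lemma}\label{stable}
Let $\varphi_1,\varphi_2\colon C\to B$ satisfy $\pi\varphi_1=\pi\varphi_2$ and $[\varphi_1,\varphi_2]=0$ in $KK(C,J)$. Then $\varphi_1\oplus\theta_C\approx\varphi_2\oplus\theta_C$.
\end{lemma}

\begin{proof}
The infinite repeat of $\theta_C$ satisfies the hypothesis of \ref{prelim}(6). It may therefore be used as $\sigma$ in \ref{prelim}(5). Each of the resulting unitaries lies in $1+J\otimes\K$, and so is close to a unitary in $1+M_{l+1}(J)$ for some $l$. Thus, given a finite set and a tolerance, there is $l\geq 1$ such that $\varphi_1\oplus\theta_C^{\oplus l}$ and $\varphi_2\oplus\theta_C^{\oplus l}$ are unitarily equivalent on that set to within that tolerance. Finally $\theta_C^{\oplus l}\approx\theta_C$.
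\end{proof}

\begin{lemma}\label{dense}
Let $X\subset\T$ be closed. Suppose that the spectrum $Y$ of $\varphi\colon C(X)\to B$ is $\delta$-dense in $X$. Then $\varphi(z)$ has distance at most $\delta$ from the unitary orbit of $\varphi(z)\oplus\theta_{C(X)}(z)$.
\end{lemma}

\begin{proof}
The set $Z=\{(x,y)\in X\times Y:\operatorname{dist}(x,y)\le\delta\}$ projects onto $X$ and onto $Y$. Restricting $\theta_{C(Z)}$ gives choices of $\theta_{C(X)}$ and $\theta_{C(Y)}$ whose values at $z$ differ by at most $\delta$. Now apply Lemma \ref{absorb} with $C=C(Y)$.
\end{proof}

Call a homomorphism into $D$ \textbf{flat} if there is a nondegenerate arc of $\T$ on which all functions in its range are constant. The zero map is flat.

\begin{lemma}\label{twist}
For every $\delta>0$ there is $\eta>0$, independent of $P$ and $B$, with the following property. Let $\varphi_1,\varphi_2\colon\cT(P)\to B$, and suppose that $\pi\varphi_1(T)$ is within $\eta$ of a unitary conjugate of $\pi\varphi_2(T)$. Then there are homotopies $(\varphi_{k,t})_{t\in[0,1]}$ with $\varphi_{k,0}=\varphi_k$ such that

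(1) $\varphi_{k,t}$ is within $\delta$ of $\varphi_k$ on $T$ and on the unit ball of $P$, and

(2) $\pi\varphi_{1,1}$ and $\pi\varphi_{2,1}$ are unitarily equivalent to the same flat homomorphism.
\end{lemma}

\begin{proof}
We may assume $D\ne0$. Let $\chi_k=Q(\varphi_k)$ and $p_k=\varphi_k(1)$. Compose the functions in the range of $\chi_1$ with a map $\T\to\T$ which is close to the identity and constant on an arc. This gives a flat $\chi$ with $\|\chi(z)-\chi_1(z)\|<\eta$. Each $\chi_k(z)$ is within $2\eta$ of a conjugate of $\chi(z)$.

Close projections are conjugate by a unitary close to $1$. So if $\eta$ is small enough in terms of $\delta$, some conjugate of $\chi(z)$ has the form $e^{i\pi(a_k)}\chi_k(z)$, where $a_k=a_k^*\in p_kBp_k$ and $\|a_k\|<\delta/2$. Using Lemma \ref{models}(2), define
\[
\varphi_{k,t}(T)=e^{ita_k}\varphi_k(T),\qquad \varphi_{k,t}|_P=\Ad(e^{ita_k})\circ\varphi_k|_P.\qedhere
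\]
\end{proof}

\begin{notation}\label{grid}
Given $N\ge20$, put $h=2\pi/N$. For $j\in\Z/N$ and $1\le t\le6$, let $G_j^t$ be the open arc of radius $th$ about $e^{ijh}$. For $S\subset\Z/N$, put
\[
G_S^t=\bigcup_{j\in S}G_j^t,\qquad X_S=\T\setminus G_S^1 .
\]
The arcs $G_j^1$ cover $\T$. The set $X_S$ has finitely many components, and $V(C(X_S))$ is the free abelian monoid on their characteristic functions.
\end{notation}

\begin{lemma}\label{near}
For every $N$ there is $\eta>0$ with the following property. Let $\chi,\chi'$ be homomorphisms from $C(\T)$ into a C*-algebra, with $\|\chi(z)-\chi'(z)\|<\eta$. Then $\uK(\chi)=\uK(\chi')$, and
\[
\chi(C_0(G_j^t))\subset\gen{\chi'(C_0(G_j^{t+1}))}\qquad(t\le5).
\]
Moreover, modulo any ideal containing both images of $C_0(G_S^1)$, the two homomorphisms induce the same map on $V(C(X_S))$.
\end{lemma}

\begin{proof}
The first assertion is clear. The second follows by passing to the quotient by the ideal on the right, since close normal elements have close spectra. For the third, extend each of the finitely many projections in the algebras $C(X_S)$ to a function $f\in C(\T)$, and take $\eta$ so small that $\|\chi(f)-\chi'(f)\|<1$.
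\end{proof}

\section{THE INVARIANT}

Let $E$ be a quotient of an $\cAE$-algebra, with $I=I(E)$ and $Q=Q(E)$. As in \cite{Ru}, $\tK(E)$ denotes the cyclic exact sequence
\[
\uK(I)\to\uK(E)\to\uK(Q)\to\uK(I).
\]
A morphism of such sequences is a triple $\kappa=(\kappa^I,\kappa^E,\kappa^Q)$ of $\Lambda$-linear maps commuting with the three arrows.

We need one more piece of structure. For $n\ge2$, let $\mathbb I_n=\{f\in C_0((0,1],M_n):f(1)\in\C1\}$ and $\Sigma_nE=C_0((0,1),M_n(E))$. We realize $K_j(E;\Z/n)$ as $K_{j+1}(E\otimes\mathbb I_n)$. The reduction map $\rho_n$ is then induced by the inclusion $\Sigma_nE\subset E\otimes\mathbb I_n$. The algebra $E^{(n)}=\{f\in E\otimes\mathbb I_n:f(1)\in I\otimes 1\}$ fits into two exact sequences
\begin{equation}\label{two}
0\to\Sigma_nE\to E^{(n)}\to I\to0,\qquad 0\to I\otimes\mathbb I_n\to E^{(n)}\to\Sigma_nQ\to0 .
\end{equation}
It maps to $I$, to $E\otimes\mathbb I_n$ and to $\Sigma_nQ$. Let
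\[
R_n(E)\subset K_0(I)\oplus K_1(E;\Z/n)\oplus K_1(Q)
\]
be the image of $K_0(E^{(n)})$ under these three maps.

\begin{lemma}\label{Rn}
(1) If $(a,\xi,c)\in R_n(E)$, then $\pi_*\xi=\rho_n(c)$. Every $c\in K_1(Q)$ with $\partial c\in nK_0(I)$ occurs in such a triple.

(2) If $(0,\xi,0)\in R_n(E)$, then $\xi\in\rho_n(\iota_*K_1(I))$.
\end{lemma}

\begin{proof}
(1) The two composite maps $E^{(n)}\to Q\otimes\mathbb I_n$ coincide. The second sequence in \eqref{two} contains the extension $0\to\Sigma_nI\to\Sigma_nE\to\Sigma_nQ\to0$. So its boundary map is $\pm\rho_n\partial$, which vanishes on $c$.

(2) By the first sequence in \eqref{two}, the triple comes from some $y\in K_0(\Sigma_nE)=K_1(E)$. It then equals $(0,\rho_n(y),\pi_*y)$. Hence $\pi_*y=0$.
\end{proof}

\begin{definition}
Let $\bK(E)$ consist of the monoids $V(I)\subset V(E)$, the sequence $\tK(E)$, the canonical maps $V(I)\to K_0(I)$ and $V(E)\to K_0(E)$, and the subgroups $R_n(E)$. A morphism $\bK(E)\to\bK(E')$ is a quadruple $(\kappa^V,\kappa^I,\kappa^E,\kappa^Q)$ preserving all of this structure.
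\end{definition}

The functor $\bK$ is stable and homotopy invariant. It commutes with finite direct sums and with direct limits.

\begin{definition}\label{inv}
For an $\cAE$-algebra $E$, let $\Inv(E)$ be the lattice $\Lat(E)$, together with the objects $\bK(E/L)$ for $L\in\Lat(E)$ and the maps $\bK(E/L)\to\bK(E/L')$ for $L\subset L'$.

A morphism $\alpha\colon\Inv(E)\to\Inv(E')$ consists of a map $\alpha\colon\Lat(E)\to\Lat(E')$, which preserves $0$, arbitrary sums and $\ll$, and of morphisms
\[
\alpha_L\colon\bK(E/L)\to\bK(E'/\alpha(L)).
\]
We require that

(i) the $\alpha_L$ commute with the maps given by inclusions $L\subset L'$, and

(ii) if $x\in V(E/L)$ generates the ideal $L'/L$, then $\alpha_L^V(x)$ generates $\alpha(L')/\alpha(L)$.
\end{definition}

An isomorphism is simply a lattice isomorphism together with isomorphisms $\alpha_L$ satisfying (i). A homomorphism $\varphi$ induces a morphism $\Inv(\varphi)$, with $L\mapsto\gen{\varphi(L)}$, and this morphism depends only on the approximate unitary equivalence class of $\varphi$. We identify $\Inv(E\otimes\K)$ with $\Inv(E)$.

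\begin{definition}
A \textbf{compatible pair} from $E$ to $E'$ is a pair $(\alpha,\psi)$, where $\alpha\colon\Inv(E)\to\Inv(E')$ is a morphism and $\psi\colon Q(E)\to Q(E')$ is a homomorphism, subject to the following condition. For every $L\in\Lat(E)$ we have $\gen{\psi(\pi(L))}=\pi(\alpha(L))$, and the resulting homomorphism $Q(E/L)\to Q(E'/\alpha(L))$ induces $\alpha_L^Q$. The \textbf{pair of} a homomorphism $\varphi$ is the compatible pair $(\Inv(\varphi),Q(\varphi))$.
\end{definition}

For the rest of this section $A=\cT(P)$. We abbreviate $\alpha(A_U)$ to $\alpha(U)$ and $\alpha_{A_U}$ to $\alpha_U$. Thus $\alpha_0$ is defined on $\bK(A)$, whereas $\alpha_\emptyset$ is defined on $\bK(C(\T))$. The ideal $\alpha(\emptyset)$ is generated by $\alpha_0^V[1_P]$. We write $U_r$ for the open $r$-neighbourhood of $U$.

\begin{definition}\label{close}
Two compatible pairs $(\alpha,\psi)$ and $(\beta,\psi')$ from $A$ to a stable $\cAE$-algebra $B$ are \textbf{$r$-close} if the following hold.

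(a) $\alpha_0=\beta_0$, and $\alpha_\emptyset^E[z]=\beta_\emptyset^E[z]$ in $K_1(B/\alpha(\emptyset))$.

(b) $\psi(z)$ has distance less than $r$ from a unitary conjugate of $\psi'(z)$.

(c) For every open $U\subset\T$ there is an ideal $L$ with
\[
\alpha(U)+\beta(U)\subset L\subset\alpha(U_r)\cap\beta(U_r)
\]
such that $\alpha_U$ and $\beta_U$ induce the same map $V(C(\T\setminus U))\to V(B/L)$.
\end{definition}

\begin{lemma}\label{closelemma}
(1) Two pairs which are $r$-close to a third are $2r$-close.

(2) If $(\alpha,\psi)$ and $(\beta,\psi')$ are $r$-close for all $r>0$, then $\alpha=\beta$ and $\psi\approx\psi'$.

(3) Suppose that for every $S\subset\Z/N$ there is an ideal $L_S$ with
\[
\alpha(G_S^1)+\beta(G_S^1)\subset L_S\subset\alpha(G_S^6)\cap\beta(G_S^6),
\]
modulo which $\alpha$ and $\beta$ agree on $V(C(X_S))$. Then (c) holds with $r=7h$.

(4) If $\varphi_k\to\varphi$ pointwise and $r>0$, then the pairs of $\varphi_k$ and $\varphi$ are $r$-close for large $k$.
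\end{lemma}

\begin{proof}
(1) In (c), take the sum of the two ideals.

(2) The ideal $A_U$ is the sum of the ideals $A_W$ with $\overline W\subset U$. For such $W$ we have $W_r\subset U$ when $r$ is small, so $\alpha(W)\subset\beta(U)$. By symmetry $\alpha(U)=\beta(U)$. Every element of $V(C(\T\setminus U))$ comes from $V(C(\T\setminus W))$ for some such $W$, so $\alpha_U^V=\beta_U^V$.

For closed $X\subset\T$ we have $I(C(X))=0$. The $\Lambda$-module $\uK(C(X))$ is generated by classes of projections and, when $X=\T$, by $[z]$. Hence $\alpha_U=\beta_U$. The assertion about $\psi$ follows from (b).

(3) Given $U$, let $S=\{j:G_j^1\cap U\ne\emptyset\}$. Then $U\subset G_S^1$ and $G_S^6\subset U_{7h}$.

(4) Condition (a) holds for large $k$ by \ref{prelim}(3) and Lemma \ref{blocks}(4), and (b) is clear. Choose $N$ with $7h\le r$, and let $\alpha=\Inv(\varphi)$. Apply Lemma \ref{near} to the induced maps $C(\T)\to B/\alpha(\emptyset)$. For large $k$ it shows that (3) applies with $L_S=\alpha(G_S^2)$.
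\end{proof}

Let $g=\partial[z]=-[1_P]\in K_0(I(A))$. For $y\in K_1(M)$, let $\widehat y\in KK(C(\T),M)$ be the element which sends $[1]$ to $0$ and $[z]$ to $y$.

\begin{lemma}\label{kk}
(1) Suppose that $x\in KK(A,M)$ restricts to zero on $I(A)$ and that $x_*[1]=0$. Then $x=\widehat y\circ\pi$ for some $y\in K_1(M)$.

(2) We have $\widehat y\circ\pi=0$ if and only if $y=f(g)$ for some homomorphism $f\colon K_0(I(A))\to K_1(M)$.

Both statements also hold for $A=C(\T)$, with $I(A)=0$.
\end{lemma}

\begin{proof}
Use the exact sequence
\[
KK^1(I(A),M)\to KK(C(\T),M)\to KK(A,M)\to KK(I(A),M).
\]
An element of the second group is determined by its values on $[1]$ and $[z]$. This gives (1). The exponential map of $A$ vanishes, so the first arrow sends $\phi$ to $\pm\widehat{\phi_*(g)}$. By the UCT, every $f$ is of the form $\phi_*$. This gives (2).
\end{proof}

\section{THE UNIQUENESS THEOREM}

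\subsection{MAPS INTO A BLOCK}

\begin{lemma}\label{exact}
Let $C$ be $\cT(P)$, or $C(Y)$ with $Y\subset\T$ closed and connected. Let $B$ be a block, and let $\varphi_1,\varphi_2\colon C\to B$ satisfy $\bK(\varphi_1)=\bK(\varphi_2)$. If $\pi\varphi_1$ and $\pi\varphi_2$ are unitarily equivalent to the same flat homomorphism $\chi$, then $\varphi_1\oplus\theta_C\approx\varphi_2\oplus\theta_C$.
\end{lemma}

\begin{proof}
We may assume $\varphi_1(1)=\varphi_2(1)=p$. We first arrange that $\pi\varphi_1=\pi\varphi_2$. This is automatic if $\pi(p)=0$. Otherwise $\pi\varphi_2=\Ad(w)\circ\pi\varphi_1$ for a unitary $w$ of $\pi(pBp)\cong M_l(C(\T))$.

The range of $\chi$ is commutative and is constant on an arc. Over that arc it therefore commutes with a constant rank one projection $e\le\chi(1)$. If $f\colon\T\to\T$ equals $1$ off the arc, then the unitary $\chi(1)+(f-1)e$ commutes with the range of $\chi$. Its winding number is that of $f$, which is arbitrary. So we can multiply $w$ by a unitary commuting with the range of $\pi\varphi_1$ and make its winding number zero. Then $w$ is connected to the identity and lifts to a unitary of $pBp$. After conjugating $\varphi_1$ by this lift, we have $\pi\varphi_1=\pi\varphi_2$.

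Let $J=I(B)$ and $x=[\varphi_1,\varphi_2]\in KK(C,J)$. By Lemma \ref{stable}, it suffices to show $x=0$. Since $\varphi_1(1)=\varphi_2(1)$, we have $x_*[1]=0$. This settles the case in which $Y$ is a point or an arc.

In the other cases, $x$ restricts on $I(C)$ to $[I(\varphi_1)]-[I(\varphi_2)]=0$. So $x=\widehat y\circ\pi$ with $y\in K_1(J)$, by Lemma \ref{kk}(1). Moreover $\iota\circ x=[\varphi_1]-[\varphi_2]=0$. By Lemma \ref{kk}(2), $\iota_*y=f(g)$ for some $f\colon K_0(I(C))\to K_1(B)$. Let $\lambda\colon K_1(B)\to K_1(J)$ be a left inverse of $\iota_*$, which exists by Lemma \ref{blocks}(1). Then $y=(\lambda f)(g)$, and Lemma \ref{kk}(2) gives $x=0$.
\end{proof}

\begin{proposition}\label{blockuniq}
Let $A=\cT(P)$, let $F\subset A$ be finite, and let $\epsilon>0$. There is $\eta>0$ with the following property. Let $B$ be a block and let $\varphi_1,\varphi_2\colon A\to B$. Suppose that $\bK(\varphi_1)=\bK(\varphi_2)$, that $\pi\varphi_1(T)$ is within $\eta$ of a unitary conjugate of $\pi\varphi_2(T)$, and that one of the following holds.

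(1) Both maps are injective.

(2) Both maps factor through $C(X)$ for a closed set $X\subset\T$ with finitely many components, they agree on $\bK(C(X))$, and their spectra are $\eta$-dense in $X$.

\noindent Then $\varphi_1$ and $\varphi_2$ are unitarily equivalent on $F$ to within $\epsilon$.
\end{proposition}

\begin{proof}
Since $T$ and $P$ generate $A$, there is $\delta\in(0,1/2)$ such that any two homomorphisms which are within $20\delta$ on $T$ and on the unit ball of $P$ are within $\epsilon/3$ on $F$. Choose $\eta\le\delta$ as in Lemma \ref{twist}, and put $\varphi_k'=\varphi_{k,1}$. By homotopy invariance, $\bK(\varphi_1')=\bK(\varphi_2')$.

In case (1) we have $\varphi_k'(1_P)\neq0$, so $\varphi_k'$ is injective. Lemmas \ref{absorb} and \ref{exact} give
\[
\varphi_1'\approx\varphi_1'\oplus\theta_A\approx\varphi_2'\oplus\theta_A\approx\varphi_2',
\]
and the conclusion follows.

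In case (2), let $X'$ be the closed $2\delta$-neighbourhood of $X$. Along the homotopies the spectra move by at most $2\delta$. So the homotopies factor through $C(X')$, the maps $\varphi_k'$ agree on $\bK(C(X'))$, and their spectra are $5\delta$-dense in $X'$. Applying Lemma \ref{exact} to each component of $X'$ gives
\[
\varphi_1'\oplus\theta_{C(X')}\approx\varphi_2'\oplus\theta_{C(X')}.
\]
By Lemma \ref{dense}, the unitary orbits of $\varphi_1(T)$ and $\varphi_2(T)$ have distance at most $\delta+5\delta+5\delta+\delta$. Both maps vanish on $P$, so the choice of $\delta$ finishes the proof.
\end{proof}

\subsection{MAPS INTO A DIRECT LIMIT}

\begin{theorem}\label{uniq}
Let $A=\cT(P)$, let $F\subset A$ be finite, and let $\epsilon>0$. There is $r>0$ such that any two homomorphisms from $A$ to a stable $\cAE$-algebra $B$ whose pairs are $r$-close are unitarily equivalent on $F$ to within $\epsilon$.
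\end{theorem}

\begin{proof}
Take $\eta$ from Proposition \ref{blockuniq} for $F$ and $\epsilon/2$. Choose $N$ with $5h<\eta$, and let $r=h/4$. By Lemma \ref{models}(3) and Lemma \ref{closelemma}(1),(4), it suffices to prove the conclusion, with $\epsilon/2$ in place of $\epsilon$, for maps $\mu\varphi_1$ and $\mu\varphi_2$ whose pairs are $h$-close, where $\varphi_k\colon A\to B_m$.

Put $q=\varphi_1(1_P)$ and $M_S=\gen{\varphi_1(A_{G_S^2})}+\gen{\varphi_2(A_{G_S^2})}$. By \ref{prelim}(3), Lemma \ref{blocks}(4) and Lemma \ref{ideals}, we can increase $m$ until the following hold.

(1) $\bK(\varphi_1)=\bK(\varphi_2)$, and the induced maps $K_1(C(\T))\to K_1(B_m/\gen q)$ agree.

(2) $\pi\varphi_1(T)$ is within $\eta$ of a unitary conjugate of $\pi\varphi_2(T)$.

(3) For all $j$ we have $\varphi_1(A_{G_j^2})\subset\gen{\varphi_2(A_{G_j^4})}$, and the same with $\varphi_1$ and $\varphi_2$ interchanged.

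(4) For all $S$, the two induced maps $V(C(X_S))\to V(B_m/M_S)$ agree.

\noindent For (3) we used $A_{G_j^2}\ll A_{G_j^3}$ and Definition \ref{close}(c) with $U=G_j^3$. For (4) we used the same condition with $U=G_S^1$.

Fix a block of $B_m$ and consider the components of $\varphi_1$ and $\varphi_2$ in it. If the component of $q$ is nonzero, both are injective. Otherwise neither is injective. In that case let $S$ be the set of all $j$ such that $G_j^2$ misses both spectra. The component of $M_S$ is zero. So both maps factor through $C(X_S)$, and they agree on $\bK(C(X_S))$ by (1) and (4).

A point of $X_S$ lies in $G_j^1$ for some $j\notin S$. One of the two spectra meets $G_j^2$, so by (3) both meet $G_j^4$. Hence both spectra are $5h$-dense in $X_S$. Thus Proposition \ref{blockuniq} applies in every block.
\end{proof}

\section{THE EXISTENCE THEOREM}

Throughout this section $A=\cT(P)$. We shall use just one element of the groups $R_n(A)$. Suppose first that $g$ has infinite order. Since $K_0(I(A))$ is finitely generated, there are $d\ge1$, an element $a\in K_0(I(A))$ and a homomorphism $\lambda\colon K_0(I(A))\to\Z$ such that $g-da$ has finite order and $\lambda(a)=1$. Choose $k\ge2$ with $k(g-da)=0$, and put $n=kd$. Then
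\[
\lambda(g)=d,\qquad \partial(k[z])=na .
\]
By Lemma \ref{Rn}(1) we may fix an element $\tau_A=(a',\xi,k[z])\in R_n(A)$. If $g$ has finite order, put $n=2$ and $\tau_A=0$.

\begin{lemma}\label{exinj}
Let $B$ be a block and let $p\in B$ be a nonzero projection. Let $\kappa\colon\tK(A)\to\tK(B)$ be a morphism with $\kappa^E[1]=[p]$ and $\kappa(\tau_A)\in R_n(B)$. Suppose that $\chi\colon C(\T)\to Q(B)$ induces $\kappa^Q$. Then there is an injective $\varphi\colon A\to B$ such that $\varphi(1)\sim p$, $\tK(\varphi)=\kappa$, and $Q(\varphi)$ is unitarily equivalent to $\chi$.
\end{lemma}

\begin{proof}
Let $J=I(B)$. After conjugating $\chi$, we have $\chi(1)=\pi(p)$. Lift $\chi(z)$ to a non-unitary isometry $s\in pBp$. In $K_0(J)$,
\[
[p-ss^*]=-\partial\kappa^Q[z]=-\kappa^I(g)=\kappa^I[1_P].
\]
By \ref{prelim}(4), there is $\rho\colon P\to J$ of class $\kappa^I$ with $\rho(1_P)=p-ss^*$. The pair $(s,\rho)$ defines an injective $\varphi_0\colon A\to B$ with $Q(\varphi_0)=\chi$.

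The difference $\kappa-\tK(\varphi_0)$ has the form $(0,x,0)$. Here $x\in KK(A,B)$ vanishes on $I(A)$ and on $[1]$, and $\pi\circ x=0$. By Lemma \ref{kk}(1), $x=\widehat y\circ\pi$ with $y\in K_1(B)$. We claim that $y$ can be chosen with $\pi_*y=0$.

Suppose that $g$ has finite order. Since $\pi\circ x=0$, Lemma \ref{kk}(2) shows that $\pi_*y$ is a homomorphic image of $g$. The group $K_1(Q(B))$ is torsion free, so $\pi_*y=0$.

Suppose that $g$ has infinite order. Both $\kappa$ and $\tK(\varphi_0)$ send $\tau_A$ into $R_n(B)$, so $(0,x_*\xi,0)\in R_n(B)$. By Lemma \ref{Rn}(1), $x_*\xi=\rho_n(ky)$. By Lemma \ref{Rn}(2),
\[
ky\in\iota_*K_1(J)+kd\,K_1(B).
\]
Apply $\pi_*$ and cancel $k$. This gives $\pi_*y=d\,\pi_*y_1$ for some $y_1\in K_1(B)$. Since $dy_1=\lambda(g)y_1$, Lemma \ref{kk}(2) allows us to replace $y$ by $y-dy_1$. The claim follows.

Now write $y=\iota_*y'$, and choose a homomorphism $\gamma\colon C(\T)\to J$ of class $\widehat{y'}$. Then $\varphi=\varphi_0\oplus\gamma\pi$ induces $\kappa$, and $\varphi(1)\sim p$ by Lemma \ref{blocks}(2).
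\end{proof}

\begin{lemma}\label{exnon}
Let $B$ be a block, and let $X\subset\T$ be closed with finitely many components. Let $\nu\colon V(C(X))\to V(B)$ and $\chi\colon C(X)\to Q(B)$ be homomorphisms with $V(\chi)=V(\pi)\nu$. If $X=\T$, let $y\in K_1(B)$ be given with $\pi_*y=[\chi(z)]$, and with $y=0$ in case $\nu=0$.

Then there is $\varphi\colon C(X)\to B$ such that $V(\varphi)=\nu$, the map $\pi\varphi$ is unitarily equivalent to $\chi$, and $[\varphi(z)]=y$ if $X=\T$. Moreover $\varphi$ is injective on $C(Y)$ for every component $Y$ with $\nu[1_Y]\ne0$.
\end{lemma}

\begin{proof}
By taking direct sums we may assume that $X$ is connected and that $\nu[1]=[p]\ne0$. We may also assume $\chi(1)=\pi(p)$. Then $\chi$ lifts to a unital homomorphism $\varphi_0\colon C(X)\to pBp$. For an arc, lift a self-adjoint generator and truncate its spectrum. For $X=\T$, use Lemma \ref{blocks}(3) and $\partial\pi_*y=0$.

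If $X\ne\T$, let $\varphi=\varphi_0\oplus\theta_{C(X)}$. If $X=\T$, write $y-[\varphi_0(z)]=\iota_*y'$, and add to $\varphi_0$ an injective map $C(\T)\to I(B)$ of class $\widehat{y'}$. In both cases $\varphi(1)\sim p$ by Lemma \ref{blocks}(2).
\end{proof}

\begin{theorem}\label{exist}
Let $(\alpha,\psi)$ be a compatible pair from $A$ to a stable $\cAE$-algebra $B$, and let $r>0$. There is a homomorphism $A\to B$ whose pair is $r$-close to $(\alpha,\psi)$.
\end{theorem}

\begin{proof}
Choose $N$ with $7h\le r$, and choose $\eta<r$ as in Lemma \ref{near}.

\emph{Step 1: data at a finite stage.} For large $m$ there is $\chi\colon C(\T)\to Q(B_m)$ such that the image of $\chi(z)$ in $Q(B)$ is within $\eta$ of $\psi(z)$. There are also projections $p\in B_m$ and $q\in I(B_m)$, with $q\precsim p$, which represent $\alpha_0^V[1]$ and $\alpha_0^V[1_P]$. Thus $\mu(\gen p)=\alpha(\T)$ and $\mu(\gen q)=\alpha(\emptyset)$. By Lemma \ref{ideals}(1) we may choose ideals $M_j\ni q$ and $M_j'\ll M_j''$ of $B_m$ with
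\begin{equation}\label{M}
\alpha(G_j^3)\subset\mu(M_j)\subset\alpha(G_j^4),\qquad
\alpha(G_j^1)\subset\mu(M_j')\subset\mu(M_j'')\subset\alpha(G_j^2).
\end{equation}
Put $M_S=\gen q+\sum_{j\in S}M_j$. After increasing $m$, we have the following.

(1) The $\tK$-part of $\alpha_0$ lifts to a morphism $\kappa\colon\tK(A)\to\tK(B_m)$ with
\[
\kappa^E[1]=[p],\qquad\kappa^I[1_P]=[q],\qquad\kappa^Q=\uK(\chi),\qquad\kappa(\tau_A)\in R_n(B_m).
\]

(2) The class $\alpha_\emptyset^E[z]$ lifts to $y\in K_1(B_m/\gen q)$ with $\pi_*y=[\chi(z)]$. The element $y$ vanishes modulo $\gen p$ and modulo each $M_j$. Modulo $\gen q$, the map $\kappa^I$ is zero, and $\kappa^E$ is $\pi$ followed by the $KK$-class which sends $[1]$ to $[p]$ and $[z]$ to $y$.

(3) For all $j$ we have $\chi(C_0(G_j^1))\subset\pi(M_j)$ and $\pi(M_j')\subset\gen{\chi(C_0(G_j^3))}$.

(4) The maps $V(C(X_S))\to V(B/\mu(M_S))$ induced by $\alpha$ lift to homomorphisms $\nu_S\colon V(C(X_S))\to V(B_m/M_S)$. These commute with the maps given by inclusions $S\subset S'$, and $\nu_\emptyset[1]=[p]$. After passing to $Q(B_m/M_S)$, the map $\nu_S$ is induced by $\chi$.

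(5) Suppose that $Y$ is a union of components of $X_S$ and that $G_j^2\subset G_S^1\cup Y$. Then the image of $M_j'$ in $B_m/M_S$ lies in the ideal generated by $\nu_S[1_Y]$.

To justify this, note that the list involves finitely many elements, equations and inclusions. So by \ref{prelim}(3) and Lemma \ref{ideals} it is enough to check it in $B$, provided that in each inclusion we replace the smaller ideal by one which dominates it in the sense of $\ll$.

In $B$, the equations in (1), (2) and (4) follow from Definition \ref{inv}(i), from compatibility, and from Lemma \ref{near}. For (2) we use $K_1(C(\T\setminus G_j^1))=0$. For (4) we use that $V$ embeds in $K_0$ for quotients of $Q(B)$. By \eqref{M} and Lemma \ref{near}, the inclusions in (3) hold in $Q(B)$ with $G_j^2$ in place of $G_j^1$ and $M_j''$ in place of $M_j'$. Finally, the set $G_S^1\cup Y$ in (5) is open, and $[1_Y]$ generates the image of $A_{G_S^1\cup Y}$ in $C(X_S)$. So Definition \ref{inv}(ii) gives (5) in $B$, with $M_j''$ in place of $M_j'$.

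\emph{Step 2: construction.} We define $\varphi\colon A\to B_m$ one block at a time. The component of an object in the $i$th block is marked by a superscript $i$.

If $q^i\ne0$, then $p^i\neq 0$. Let $\varphi^i$ be the injective map given by Lemma \ref{exinj} for $p^i$, $\kappa^i$ and $\chi^i$.

If $q^i=0$, let $S(i)=\{j:M_j^i=0\}$. Then $M_{S(i)}^i=0$, so $\nu_{S(i)}^i$ takes values in the semigroup of the block itself. By (3), $\chi^i$ factors through $C(X_{S(i)})$. By (2) and (4), Lemma \ref{exnon} applies to $\nu_{S(i)}^i$, $\chi^i$ and $y^i$. Let $\varphi^i$ be the quotient map $A\to C(X_{S(i)})$ followed by the resulting homomorphism. We have $[\varphi^i(T)]=y^i$ even when $S(i)\ne\emptyset$, because both sides are then zero.

\emph{Step 3: conditions (a) and (b).} Let $\beta=\Inv(\mu\varphi)$. Since $Q(\varphi)$ is unitarily equivalent to $\chi$, condition (b) of Definition \ref{close} holds.

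By construction and by (1), (2) and (4), we have $\tK(\varphi)=\kappa$, $\varphi(1)\sim p$ and $\varphi(1_P)\sim q$. Also $[\varphi(T)]=y$ modulo $\gen q$. If $0\ne x\in V(I(A))$, then $\alpha_0^V(x)$ and $\beta_0^V(x)$ both generate $\alpha(\emptyset)$, and they have the same class in $K_0(I(B))$. They therefore come from projections in some $I(B_l)$ which generate the same ideal and have the same $K_0$-class. Such projections are equivalent. By Lemma \ref{blocks}(4), $\alpha_0^V=\beta_0^V$. This proves (a).

\emph{Step 4: condition (c).} We claim that
\begin{equation}\label{sandwich}
\varphi(A_{G_j^1})\subset M_j,\qquad M_j'\subset\gen{\varphi(A_{G_j^3})}.
\end{equation}
We check both inclusions in each block. If the component of the right side is nonzero, it contains the Kirchberg ideal of the block, and the inclusion follows from (3). It remains to treat the blocks in which the right side vanishes.

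If $M_j^i=0$, then $q^i=0$ and $j\in S(i)$, so $\varphi^i(A_{G_j^1})=0$. Now suppose that $\varphi^i(A_{G_j^3})=0$. Then $q^i=0$. Let $Y$ be the union of the components of $X_{S(i)}$ which meet $G_j^2$. The last assertion of Lemma \ref{exnon} forces $\nu_{S(i)}^i[1_Y]=0$. By (5), the component of $M_j'$ is zero. This proves \eqref{sandwich}.

Next, $\varphi$ induces $\nu_S$ for every $S$. Indeed, if $M_S^i=0$, then $q^i=0$ and $S\subset S(i)$, and we use the compatibility of $\nu_S$ with $\nu_{S(i)}$. If $M_S^i\ne0$, then $M_S^i$ contains the Kirchberg ideal of the block, and we use the last assertion of (4).

Finally, let $L_S=\mu(M_S)$. By \eqref{M} and \eqref{sandwich}, $L_S$ contains $\alpha(G_S^1)+\beta(G_S^1)$, and
\[
\mu(M_j)\subset\alpha(G_j^4)=\sum_{|l-j|\le3}\alpha(G_l^1)\subset\sum_{|l-j|\le3}\beta(G_l^3)=\beta(G_j^6).
\]
Lemma \ref{closelemma}(3) now gives (c).
\end{proof}

\section{THE CLASSIFICATION THEOREMS}

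\subsection{HOMOMORPHISMS}

\begin{theorem}[Lifting Theorem]\label{lifting}
Let $E$ and $E'$ be stable $\cAE$-algebras.

(1) For every compatible pair $(\alpha,\psi)$ from $E$ to $E'$, there is a homomorphism $\varphi\colon E\to E'$ with $\Inv(\varphi)=\alpha$ and $Q(\varphi)\approx\psi$.

(2) Two homomorphisms $\varphi_1,\varphi_2\colon E\to E'$ are approximately unitarily equivalent if and only if $\Inv(\varphi_1)=\Inv(\varphi_2)$ and $Q(\varphi_1)\approx Q(\varphi_2)$.

(3) If $\alpha$ and $\psi$ in (1) are isomorphisms, then $\varphi$ can be chosen to be an isomorphism.
\end{theorem}

\begin{proof}
The forward implication in (2) is clear. Write $E'=B=\varinjlim B_m$. We first prove (1) and (2) with a model in place of $E$.

Consider $A=\cT(P)$. Statement (2) follows from Theorem \ref{uniq}. For (1), take finite sets $F_1\subset F_2\subset\cdots$ with dense union in $A$. Let $r_k$ be given by Theorem \ref{uniq} for $F_k$ and $2^{-k}$; we may assume that $r_k$ decreases to $0$. By Theorem \ref{exist}, there is $\varphi_k$ whose pair is $r_k/2$-close to $(\alpha,\psi)$. The pairs of $\varphi_k$ and $\varphi_{k+1}$ are then $r_k$-close. After successive conjugations, which do not affect closeness, the sequence $(\varphi_k)$ converges pointwise. Its limit has the required properties by Lemma \ref{closelemma}.

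Consider $P$. Here $\alpha$ is determined by $\alpha_0^V[1]$ and $\alpha_0^I$, by the argument in Step 3 of the proof of Theorem \ref{exist}. Lift these to a projection $p\in I(B_m)$ and a class $\kappa\in KK(P,I(B_m))$. After increasing $m$, we have $\kappa_*[1]=[p]$, and $\kappa$ vanishes modulo $\gen p$ by Definition \ref{inv}(i). Applying \ref{prelim}(4) in each block in which $p$ is nonzero proves (1). For (2), Lemma \ref{models}(3) and \ref{prelim}(3) reduce us to two maps into $B_m$ which agree on $\bK(P)$. In each block they are both zero or both injective, and \ref{prelim}(4) applies again.

By \ref{prelim}(2), statements (1) and (2) now hold when the domain is a finite direct sum of blocks. Write $E=\varinjlim E_l$ with such algebras $E_l$, and let $\sigma_l\colon E_l\to E$ be the canonical maps. Then (2) follows by restricting to each $E_l$.

For (1), lift the pair $(\alpha\circ\Inv(\sigma_l),\psi\circ Q(\sigma_l))$ to $\varphi_l\colon E_l\to E'$. By (2), the restriction of $\varphi_{l+1}$ to $E_l$ is approximately unitarily equivalent to $\varphi_l$. A one-sided approximate intertwining gives $\varphi\colon E\to E'$ with $\varphi\sigma_l\approx\varphi_l$ for all $l$. Hence $Q(\varphi)\approx\psi$. Every ideal $L$ of $E$ is generated by the images of the ideals $L_l=\sigma_l^{-1}(L)$, and $\bK(E/L)=\varinjlim\bK(E_l/L_l)$. Hence $\Inv(\varphi)=\alpha$.

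For (3), lift $(\alpha^{-1},\psi^{-1})$ as well. By (2), both compositions are approximately inner. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ro} yields an isomorphism which is approximately unitarily equivalent to $\varphi$.
\end{proof}

\subsection{REAL RANK ZERO}

Every $\cAE$-algebra has an increasing approximate unit of projections.

\begin{definition}
An isomorphism $\alpha\colon\Inv(E)\to\Inv(E')$ \textbf{preserves the scale} if there are increasing approximate units of projections $(p_l)$ of $E$ and $(p_l')$ of $E'$, with $p_0=p_0'=0$, such that $\alpha_0^V[p_l-p_{l-1}]=[p_l'-p_{l-1}']$ for all $l\geq1$. For unital algebras this means that $\alpha_0^V[1_E]=[1_{E'}]$.
\end{definition}

An isomorphism $\alpha$ sends $I(E)$ to $I(E')$. Restricted to the ideals containing $I(E)$, it therefore gives isomorphisms on the ideal lattice of $Q(E)$, and on $V$ and $K_*$ of all quotients of $Q(E)$.

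\begin{lemma}\label{reduce}
Let $E,E'$ be $\cAE$-algebras, and let $\alpha\colon\Inv(E)\to\Inv(E')$ be an isomorphism which preserves the scale. Put $Q=Q(E)\otimes\K$ and $Q'=Q(E')\otimes\K$. Suppose that some isomorphism $\psi\colon Q\to Q'$ agrees with $\alpha$ on $\Lat(Q)$, on $K_1(Q)$, and on $V(Q/L)$ for all $L\in\Lat(Q)$. Then $\alpha$ is induced by an isomorphism $E\to E'$.
\end{lemma}

\begin{proof}
The groups $K_*(Q/L)$ are torsion free, $K_0(Q/L)$ is generated by classes of projections, and $K_1(Q)\to K_1(Q/L)$ is onto. Indeed, all three statements hold for circle algebras and pass to direct limits. So $\psi$ agrees with $\alpha$ on each $\uK(Q/L)$. By Definition \ref{inv}(i), $\alpha_L^Q=\alpha_{L+I(E)}^Q$ for every $L\in\Lat(E)$. Hence $(\alpha,\psi)$ is a compatible pair. Theorem \ref{lifting}(3) gives an isomorphism $\Phi\colon E\otimes\K\to E'\otimes\K$ which induces $\alpha$.

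Choose partial isometries $v_l$ from $\Phi(p_l-p_{l-1})$ to $p_l'-p_{l-1}'$. The maps $\Ad(v_1+\dots+v_l)\circ\Phi$ are isomorphisms $p_lEp_l\to p_l'E'p_l'$, and each extends the previous one. They define an isomorphism $E\to E'$. As a map into $E'\otimes\K$ it is approximately unitarily equivalent to $\Phi|_E$, so it induces $\alpha$.
\end{proof}

\begin{theorem}\label{rrzero}
Let $E$ and $E'$ be $\cAE$-algebras such that $Q(E)$ and $Q(E')$ have real rank zero. Then $E\cong E'$ if and only if there is an isomorphism $\Inv(E)\to\Inv(E')$ which preserves the scale. Every such isomorphism is induced by an isomorphism $E\to E'$.

In particular this holds for all $\cAE$-algebras of real rank zero.
\end{theorem}

\begin{proof}
Necessity is clear. Let $\alpha$ be given, and let $Q,Q'$ be as in Lemma \ref{reduce}. The positive cone of $K_*(Q)$ consists of the pairs $([p],[u])$, where $p$ is a projection and $u$ is a unitary of $pQp$. Since $pQp$ has stable rank one, these are the pairs $([p],y)$ such that $y$ vanishes in $K_1(Q/\gen p)$. So $\alpha$ identifies the positive cones.

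Elliott's theorem \cite{El} says that every order isomorphism between the graded $K$-groups of stable A$\T$-algebras of real rank zero is induced by an isomorphism. Let $\psi\colon Q\to Q'$ be obtained in this way. Ideals of $Q$ are generated by projections, projections lift from quotients of $Q$, and $V(Q)$ embeds in $K_0(Q)$. Hence $\psi$ satisfies the hypothesis of Lemma \ref{reduce}.
\end{proof}

\subsection{ARBITRARY REAL RANK}

The invariant $\Inv$ does not record the traces of a simple A$\T$-algebra, so something must be added in general. We use the following theorem of Robert \cite[Theorems 1.0.1 and 3.2.2]{Rob}. Let $\mathcal R$ be the smallest class which contains the one-dimensional NCCW complexes with $K_1=0$ and is closed under direct limits, stable isomorphism and unitization. If $R,R'\in\mathcal R$ are unital, then every isomorphism $\Cu(R)\to\Cu(R')$ of ordered monoids which preserves $[1]$ is induced by an isomorphism $R\to R'$. (Robert works with $\Cu^\sim$, which for unital algebras is determined by $\Cu$.) To apply this, we place $Q(E)\otimes\K$ as an ideal in a member of $\mathcal R$.

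A \emph{cycle} over $Q$ is a countably generated Hilbert $Q$-module together with a positive contraction $a$ on it such that $a^2-a$ is compact. Its class is $[e^{2\pi ia}]\in K_1(Q)$. Given a countable family of cycles $(H_\omega,a_\omega)_{\omega\in\Omega}$, put $H=\bigoplus H_\omega$. The \emph{algebra of the family} is the subalgebra of $\mathcal L(H)\oplus c_0(\Omega)$ generated by $\K(H)\oplus0$ and the elements $(a_\omega,1_{\{\omega\}})$. It is an extension of $c_0(\Omega)$ by $\K(H)$.

Let $k\colon\Omega\to K_1(Q)$ be a map on a nonempty countable set, and let $H_Q$ be the standard module. Choose cycles with classes $k(\omega)$, and add to each the cycle $(H_Q\oplus H_Q,1\oplus0)$. Denote the algebra of the resulting family by $Q[k]$. We obtain an extension
\[
0\to Q\otimes\K\to Q[k]\to c_0(\Omega)\to0
\]
whose exponential map sends $[1_{\{\omega\}}]$ to $k(\omega)$.

Up to conjugation by a unitary of Hilbert modules, $Q[k]$ does not depend on the chosen cycles. Indeed, by the stabilization theorem a cycle defines a projection in the corona algebra of $Q\otimes\K$. The $K_0$-class of this projection is determined by the class of the cycle. Two projections with the same class become homotopic after adding $1\oplus0$, and are then conjugate by a unitary which lifts.

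\begin{definition}
Let $\Omega=K_1(Q)\times\N$, and let $k$ be the first coordinate map. We write $\widehat Q$ for the unitization of $Q[k]$.
\end{definition}

\begin{lemma}\label{hat}
If $Q$ is an A$\T$-algebra, then $\widehat Q\in\mathcal R$.
\end{lemma}

\begin{proof}
Write $Q=\varinjlim Q_m$ with circle algebras $Q_m$. Every fibre of $k$ is infinite. So we can choose inductively nonempty finite sets $\Omega_1\subset\Omega_2\subset\cdots$ with union $\Omega$, and compatible lifts $k_m\colon\Omega_m\to K_1(Q_m)$ of $k$, such that $k_m(\Omega_m)$ generates $K_1(Q_m)$.

Choose a cycle for each $\omega$ at the first stage at which it occurs, and push it forward by the interior tensor product. The canonical maps on compact operators, together with $a_\omega\mapsto a_\omega$, define homomorphisms $Q_m[k_m]\to Q_{m+1}[k_{m+1}]\to Q[k]$. The map $\varinjlim Q_m[k_m]\to Q[k]$ is an isomorphism on the ideals and on the quotients, hence an isomorphism. It remains to show that $Q_m[k_m]\in\mathcal R$.

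By Morita invariance we may take $Q_m=C(\T)^d$. For each $\omega\in\Omega_m$ we may use a finite direct sum of cycles $(C_0(0,1),t)$ and $(C_0(0,1),1-t)$, where $C_0(0,1)$ is regarded as an ideal in one of the summands $C(\T)$. Replace each copy of $H_{Q_m}$ by the free module of rank $l\geq1$, and call the resulting algebra $C_l$. As before, $Q_m[k_m]=\varinjlim_lC_l$.

Let $b=2l|\Omega_m|$. An element of $C_l$ consists of $x\in\C^{\Omega_m}$, matrices $c_1,\dots,c_d\in M_b$, and continuous matrix functions $f_1,\dots,f_d$ on $[0,1]$, subject to
\[
f_i(t)=\operatorname{diag}\Bigl(\sum_\omega x_\omega a_\omega^i(t),\ c_i\Bigr)\qquad(t=0,1).
\]
Here $a_\omega^i$ is the $i$th component of the finite sum of cycles chosen above. At $t=0$ and at $t=1$ the $a_\omega^i(t)$ are mutually orthogonal projections. Thus $C_l$ is a one-dimensional NCCW complex. Its exponential map $\Z^{\Omega_m}\to K_1(Q_m)$ is onto, so $K_1(C_l)=0$.
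\end{proof}

The Cuntz semigroup of an algebra determines its ideal lattice and the Cuntz semigroups of its ideals and quotients \cite{CRS}. For stable rank one, $V$ embeds in $\Cu$. This gives meaning to the next definition.

\begin{definition}\label{plus}
For an $\cAE$-algebra $E$ with $Q=Q(E)$, let
\[
\Inv^+(E)=\bigl(\Inv(E),\Cu(\widehat Q)\bigr).
\]
An isomorphism $\Inv^+(E)\to\Inv^+(E')$ is a pair of isomorphisms $(\alpha,\gamma)$ such that

(1) $\gamma[1]=[1]$ and $\gamma(\Cu(Q))=\Cu(Q')$;

(2) the bijection $K_1(Q)\times\N\to K_1(Q')\times\N$ which $\gamma$ induces on the quotients is $\alpha_0^Q\times\mathrm{id}$; and

(3) $\gamma$ and $\alpha$ agree on $\Lat(Q)$ and on $V(Q/L)$ for all $L\in\Lat(Q)$.
\end{definition}

\begin{theorem}[Classification Theorem]\label{main}
Let $E$ and $E'$ be arbitrary $\cAE$-algebras. Then $E\cong E'$ if and only if there is an isomorphism $(\alpha,\gamma)\colon\Inv^+(E)\to\Inv^+(E')$ such that $\alpha$ preserves the scale. In that case $\alpha$ is induced by an isomorphism $E\to E'$.
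\end{theorem}

\begin{proof}
An isomorphism $E\to E'$ induces an isomorphism $Q\to Q'$. Transporting cycles along it gives an isomorphism $\widehat Q\to\widehat{Q'}$, and hence a pair $(\alpha,\gamma)$.

Conversely, let $(\alpha,\gamma)$ be given. By Lemma \ref{hat} and Robert's theorem, $\gamma$ is induced by an isomorphism $\widehat Q\to\widehat{Q'}$. By Definition \ref{plus}(1), it restricts to an isomorphism $\psi\colon Q\otimes\K\to Q'\otimes\K$. By (2) and the naturality of the exponential map, $\psi$ agrees with $\alpha$ on $K_1(Q)$. By (3), the remaining hypotheses of Lemma \ref{reduce} hold.
\end{proof}

\subsection{THE SIZE OF THE INVARIANT}

The following is a purely infinite analogue of the examples in \cite{Go}. It shows that the pair $(V_*,\tK)$, with morphisms as defined in Section 3 of the arXiv version of \cite{Ru}, must be refined even in the setting of \cite[Theorem 6.1]{Ru}.

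\begin{example}\label{example}
Take $P$ with $K_0(P)=0$ and $K_1(P)=\Z$. Then $KK(\cO_3,P)=\Ext(\Z/2,\Z)=\Z/2$. Choose unital homomorphisms $\phi_0,\phi_1\colon\cO_3\to P$ with $[\phi_0]=0$ and $[\phi_1]\ne0$. For $i=0,1$, let
\[
E_i=\Bigl\{(a,(b_l))\in\cO_3\oplus\prod_{l\in\N}P:\ \|b_l-\phi_i(a)\|\to0\Bigr\}=\varinjlim\,(\cO_3\oplus P^m).
\]
The connecting maps append the coordinate $\phi_i(a)$. Both algebras are unital, have real rank zero, and are built from $\cE_0$-algebras. Also $Q(E_i)=0$.

Both $\phi_i$ vanish on $K_*$. So $V_*(\phi_0)=V_*(\phi_1)$ by \cite[Theorems 3.5(1) and 3.13(1)]{Ru}. The two direct systems therefore become equal under $V_*$, which gives a unit-preserving isomorphism $V_*(E_0)\to V_*(E_1)$. The splittings $a\mapsto(a,\phi_i(a),\phi_i(a),\dots)$ give
\[
\uK(E_0)\cong\uK(\cO_3)\oplus\bigoplus_{l\in\N}\uK(P)\cong\uK(E_1).
\]
These two isomorphisms agree on $K_*$, again because $K_*(\phi_i)=0$. Thus $(V_*(E_0),\tK(E_0))\cong(V_*(E_1),\tK(E_1))$.

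The simple quotients of $E_i$ are given by the coordinate maps. Every element of $\uK(E_0)$ vanishes in all but finitely many simple quotients. On the other hand, by \ref{prelim}(3) there is $\xi\in\uK(\cO_3)$ with $(\phi_1)_*\xi\ne0$. Its image in $\uK(E_1)$ under the splitting vanishes in no simple quotient. Hence $E_0$ and $E_1$ are not even stably isomorphic.
\end{example}

\begin{remark}
Theorem \ref{lifting}(1) fails if the groups $R_n$ are omitted. Let $A=\cT(M_n(\cO_\infty))$ and $B=\cT(\cO_{n+1})\otimes\K$, with $n\geq2$. Then $g=-n\in\Z$, $K_1(I(B))=0$, and $\pi_*$ identifies $K_1(B)$ with $n\Z$. Let $y$ generate $K_1(B)$, and put $x=\widehat y\circ\pi$. By Lemma \ref{kk}(2), $\pi\circ x=0$. So $(0,x,0)$ is a morphism $\tK(A)\to\tK(B)$ which vanishes on $K_*$ and in every proper quotient of $B$.

Adding it to the invariant of an injective homomorphism $A\to B$ therefore preserves every requirement except the one on $R_n$. That requirement is violated. By Lemma \ref{Rn}, there is a triple $(a,\xi,[z])\in R_n(A)$, and its image $(0,\rho_n(y),0)$ is not in $R_n(B)$. Hence the sum is not induced by a homomorphism.
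\end{remark}

\end{document}
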